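\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of spectral instability\\ for even anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Henry's complete asymptotic expansion for the norms of the
spectral projections of
\[
\CA(2k,\theta)=-\frac{d^2}{dx^2}+e^{i\theta}x^{2k}
\]
on $L^2(\R)$. One integration by parts replaces the analysis at the turning points, and one
sign condition on the flux of the eigenfunction replaces complex WKB theory.
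The proof covers all angles $0<|\theta|<\pi$ and gives the leading constant explicitly.
\end{abstract}

\noindent\textbf{MSC Classification:} 34E20, 34L10, 34L20.

\section{Introduction}
A small perturbation of a non-selfadjoint operator may move an eigenvalue by much more than
the size of the perturbation. For a simple isolated eigenvalue, the worst amplification at
first order is the norm of the spectral projection, called the \emph{instability index}
of the eigenvalue \cite{AslDav}.

We are concerned with the indices of the \emph{anharmonic oscillators}
\[
\CA(2k,\theta)=-\frac{d^2}{dx^2}+e^{i\theta}x^{2k},\qquad k\in\{1,2,\dots\},\quad|\theta|<\pi .
\]
After multiplication by $e^{-i\theta/2}$, the corresponding quadratic form is closed and
sectorial on $\{u\in H^1(\R):x^ku\in L^2(\R)\}$. This defines $\CA(2k,\theta)$ as an operator
with compact resolvent, whose adjoint is its complex conjugate $\CA(2k,-\theta)$.
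We number its eigenvalues $\lambda_0,\lambda_1,\dots$ by increasing modulus and write
$\kappa_n(2k,\theta)$ for the index of $\lambda_n$.

Davies \cite{Dav} discovered that these indices have no polynomial bound in $n$.
For $k=1$, the exponential rate was found by Davies and Kuijlaars \cite{DavKui}, and a complete
expansion by Viola \cite{Vio}. The complete expansion for every $k$ is the main theorem of
Henry \cite{Hen}, announced in \cite{HenNote}. Our aim is to give a simpler proof of that theorem.

Throughout, $F(n)\sim G(n)\sum_{j\ge0}a_jn^{-j}$ means that
$F(n)/G(n)=\sum_{j<N}a_jn^{-j}+\CO(n^{-N})$ for each $N$, and similarly for expansions in a
small parameter $h$. We set
\[
\sigma_k=\frac{(k+1)\sqrt\pi\,\Gamma\left(\frac{k+1}{2k}\right)}{\Gamma\left(\frac1{2k}\right)} .
\]

\begin{theorem}\label{main}
Let $k\ge1$ be an integer and $0<|\theta|<\pi$. There are $K(2k,\theta)>0$ and real numbers
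$C^j(2k,\theta)$ such that, as $n\to+\infty$,
\begin{equation}\label{expansion}
\kappa_n(2k,\theta)\sim\frac{K(2k,\theta)}{\sqrt n}\,e^{c_k(\theta)n}
\Bigl(1+\sum_{j\ge1}C^j(2k,\theta)n^{-j}\Bigr).
\end{equation}
Here $c_k(\theta)=2\sigma_k\,\varphi_{\theta,k}(x_{\theta,k})>0$ and, with the principal square root,
\[
x_{\theta,k}=\left(\frac{\sin(|\theta|/(k+1))}{\sin|\theta|}\right)^{\frac1{2k}},\qquad
\varphi_{\theta,k}(x)=\Im\int_0^{xe^{i\frac{|\theta|}{2(k+1)}}}(1-t^{2k})^{1/2}\,dt .
\]
\end{theorem}

For $|\theta|<(k+1)\pi/2k$ this is Theorem 1.1 of \cite{Hen}. The expression given there for
$x_{\theta,k}$ reduces to ours by the addition formula for the sine, and a shift in the
numbering of the eigenvalues only changes $K$ and the $C^j$.

\begin{remark}\label{remK}
With $s_*=\bigl(\sin(k|\theta|/(k+1))/\sin|\theta|\bigr)^{1/2}$, the proof gives
\[
K(2k,\theta)=\frac{e^{c_k(\theta)/2}}{k+1}
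\left(\frac{k\,\sigma_k}{\pi\,s_*\,x_{\theta,k}^{2k-1}\sin|\theta|}\right)^{1/2}.
\]
For $k=1$ this is $e^{c_1(\theta)/2}\,(2\pi\sin(|\theta|/2))^{-1/2}$, the value known for the
harmonic oscillator \cite{Vio,KSTV}.
\end{remark}

As in \cite{Hen}, we begin by writing $\kappa_n$ as the quotient of the squared norms of one
entire function $\psi$ on a rotated axis and on the real axis, and we end with the Laplace
method. The difference lies in between. There, \cite{Hen} uses Sibuya's WKB theorem in an
unbounded canonical domain \cite{Sib} and Olver's uniform Airy expansions \cite{Olv}, matches
the two, and treats integrals of products of Airy functions by stationary phase.
We replace all of this by two observations.
\begin{itemize}
\item On the real axis, $\psi^2$ is an exact derivative up to a negligible relative error,
even across the turning point. So its integral is read off from $\psi(0)$ and $\psi'(0)$.
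\item On the rotated half-axis, the flux of $\psi$ has constant sign. This makes one Wronskian
almost constant, so the second integral is also read off from $\psi(0)$ and $\psi'(0)$.
\end{itemize}
Besides textbook operator theory and complex analysis, we use only Sturm's oscillation theorem,
the existence of a decaying solution for a \emph{fixed} spectral parameter, and the Laplace
method. The eigenvalue asymptotics of Helffer and Robert \cite{HelRob}, which \cite{Hen} quotes,
are reproved here from the same Wronskian.

The individual tools are classical. Identity \eqref{virial} is a hypervirial relation
\cite{Hir}, built on the quadratic invariant of Ermakov and Lewis \cite{Lew}. Lemma \ref{denom}
is an all-orders form of the normalization by the classical period, see Furry \cite{Fur}.
The functions \eqref{defw} have Milne's amplitude--phase form \cite{Mil}. The flux identity
is an instance of Hille's Green transform \cite{Hil}, and quantization by the argument
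principle goes back to Wentzel and Dunham \cite{Dun}. Our contribution is their combination
into a proof of Theorem \ref{main}.

Section \ref{sInd} proves the theorem, given the eigenvalue asymptotics \eqref{BS}.
Section \ref{sEig} proves \eqref{BS}, and may be skipped by a reader content to quote it.

\section{Expansion of the instability indices}\label{sInd}
By complex conjugation we may assume $0<\theta<\pi$. We write
\[
\alpha=\frac{\theta}{2k+2},\quad \omega=e^{i\alpha},\quad P(z)=1-z^{2k},\quad
x_*=x_{\theta,k},\quad \varphi=\varphi_{\theta,k},\quad\kappa_n=\kappa_n(2k,\theta).
\]

\subsection{Reduction to a selfadjoint equation}
This step is standard \cite{Dav,Hen}. The solutions of
\begin{equation}\label{eqY}
-Y''+z^{2k}Y=\mu Y
\end{equation}
are entire, and we use two classical facts about them.
\begin{itemize}
\item[(a)] (Sturm) The eigenvalues $0<\mu_0<\mu_1<\cdots$ of $\CA(2k,0)$ are simple and tend
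to $+\infty$. A real eigenfunction $Y_n$ for $\mu_n$ has the parity of $n$ and exactly $n$ real
zeros, all simple.
\item[(b)] (\cite[Theorem 6.1]{Sib}) For each fixed $\mu\in\mathbb C$, equation \eqref{eqY} has
a nonzero solution which, together with its derivative, is $\CO(e^{-|z|})$ in every closed
subsector of $|\arg z|<\pi/(2k+2)$.
\end{itemize}
A solution which is $H^1$ along one ray of this sector is a multiple of the solution in (b),
because their Wronskian is constant and integrable along the ray. Now $U(x)=Y(\omega x)$ solves
$-U''+e^{i\theta}x^{2k}U=\omega^2\mu U$ exactly when $Y$ solves \eqref{eqY}. Applying the
preceding remark to $Y(z)$ and $Y(-z)$, we see that $U$ is an eigenfunction of $\CA(2k,\theta)$
if and only if $Y$ is one of $\CA(2k,0)$. Hence $\lambda_n=\omega^2\mu_n$, and the eigenspace is
spanned by $U_n(x)=Y_n(\omega x)$.

By Cauchy's theorem, $\int_\R U_n^2=\omega^{-1}\int_\R Y_n^2\ne0$. So $U_n$ is not orthogonal to
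the eigenfunction $\overline{U_n}$ of the adjoint. There is therefore no Jordan block, and the
spectral projection is $v\mapsto U_n\int vU_n/\int U_n^2$. Put
\[
h=h_n=\mu_n^{-\frac{k+1}{2k}},\qquad \psi(z)=Y_n(\mu_n^{1/2k}z).
\]
Then $h\to0$ as $n\to+\infty$, the function $\psi$ is real on $\R$, and
\begin{equation}\label{quot}
h^2\psi''+P\psi=0,\qquad \psi(0)\psi'(0)=0,\qquad
\kappa_n=\frac{\int_\R|\psi(\omega x)|^2dx}{\int_\R\psi(x)^2dx}.
\end{equation}
From now on an integer $N\ge1$ is fixed and $n$ is large. Constants may depend on $k$, $\theta$
and $N$, but never on $n$.

\subsection{The norm on the real axis}
For any smooth $f$, differentiation and the equation for $\psi$ give
\begin{equation}\label{virial}
\Bigl(f\,(h^2\psi'^2+P\psi^2)-h^2f'\psi\psi'+\tfrac{h^2}2f''\psi^2\Bigr)'=2(Lf)\,\psi^2,
\end{equation}
where
\[
Lf=\tfrac{h^2}4f'''+Pf'+\tfrac12P'f .
\]
We look for $f$ with $Lf$ close to $-1$. The zero of $P$ at $x=1$ is no obstacle.

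\begin{lemma}\label{transport}
Let $F$ be real-analytic on $]-1,+\infty[$, with $F$ and each of its derivatives bounded on
$[0,+\infty[$. Then $Pf'+\frac12P'f=-F$ has a solution $f$ with the same properties, such that
$f(0)=\int_0^1FP^{-1/2}$.
\end{lemma}

\begin{proof}
Write $P(x)=(1-x)Q(x)$, so that $Q>0$ on $]-1,+\infty[$. The function
\[
f(x)=Q(x)^{-1/2}\int_0^1(FQ^{-1/2})\bigl(1+t(x-1)\bigr)\frac{dt}{\sqrt t}
\]
is real-analytic there. It equals $P^{-1/2}\int_x^1FP^{-1/2}$ for $|x|<1$ and
$|P|^{-1/2}\int_1^xF|P|^{-1/2}$ for $x>1$. So it solves the equation and is $\CO(x^{1-k})$,
hence bounded, at $+\infty$. Its derivatives are bounded by induction from
$f'=-F/P-P'f/(2P)$, since $1/P$, $P'/P$ and their derivatives are bounded on $[2,+\infty[$.
\end{proof}

Let $f_0$ be the solution for $F=1$, and $f_{j+1}$ the solution for $F=f_j'''/4$. Then
\[
f=\sum_{j=0}^Nh^{2j}f_j\quad\text{satisfies}\quad
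Lf=-1+\tfrac14h^{2N+2}f_N'''=-1+\CO(h^{2N+2})
\]
uniformly on $[0,+\infty[$. Integrating \eqref{virial} over this half-line, and using that
$\psi^2$ is even and $\psi(0)\psi'(0)=0$, we get
\begin{equation}\label{bdry}
\bigl(1+\CO(h^{2N+2})\bigr)\int_\R\psi^2
=f(0)\,h^2\psi'(0)^2+\bigl(f(0)+\tfrac{h^2}2f''(0)\bigr)\psi(0)^2 .
\end{equation}
Define
\[
\ell_h=\bigl(f(0)^2+\tfrac{h^2}2f(0)f''(0)\bigr)^{1/2},\qquad p_0=\frac{\ell_h}{f(0)} .
\]
These are positive analytic functions of $h^2$ near $0$, and
$\ell_0=\int_0^1P^{-1/2}=\frac{(k+1)\pi}{2k\sigma_k}$. We multiply $\psi$ by a positive constant
so that
\begin{equation}\label{normal}
p_0^{-1}h^2\psi'(0)^2+p_0\,\psi(0)^2=1 .
\end{equation}
The right side of \eqref{bdry} is then $\ell_h$, and we have proved the following.

\begin{lemma}\label{denom}
Under \eqref{normal}, $\displaystyle\int_\R\psi^2=\ell_h+\CO(h^{2N+2})$.
\end{lemma}

\subsection{Two Wronskians}\label{pW}
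The same function $f$ provides approximate solutions of the equation. Let $g_j$ and $g$ be the
even parts of $f_j$ and $f$ on $]-1,1[$. Since $P$ is even,
\[
Pg_0'+\tfrac12P'g_0=0,\qquad Pg_{j+1}'+\tfrac12P'g_{j+1}=-\tfrac14g_j''' .
\]
These equations are linear, so the $g_j$ continue analytically along any compact simple path
$\gamma$ which starts at $0$ and avoids the zeros of $P$. Fix such a path. On it,
$g_0=\ell_0P^{-1/2}$ and $Lg=\CO(h^{2N+2})$. In particular
\[
p:=\ell_h/g=P^{1/2}+\CO(h^2)
\]
is analytic in $(z,h)$ and nonzero near $\gamma\times\{0\}$, with $p(0)=p_0$ and $p'(0)=0$. Set
\begin{equation}\label{defw}
w_\pm=p^{-1/2}\exp\Bigl(\mp\frac ih\int_0^zp\Bigr),\qquad
y_\pm=\frac{hw_\pm'}{w_\pm}=\mp ip-\frac{hp'}{2p}=\frac{\frac h2g'\mp i\ell_h}{g}.
\end{equation}
Then $h^2w_\pm''+Pw_\pm=rw_\pm$, where
\[
r=hy_\pm'+y_\pm^2+P=\frac{E-\ell_h^2}{g^2},\qquad E=Pg^2+\tfrac{h^2}4(2gg''-g'^2).
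\]
Since $E(0)=\ell_h^2$ and $E'=2g\,Lg$, we have $r=\CO(h^{2N+2})$ on $\gamma$.

Consider the Wronskians $W_\pm=h(\psi'w_\pm-\psi w_\pm')=w_\pm(h\psi'-y_\pm\psi)$. They satisfy
\begin{equation}\label{W}
|W_\pm(0)|=1,\qquad hW_\pm'=-r\,\psi\,w_\pm,\qquad 2i\psi=W_+w_--W_-w_+ .
\end{equation}
The first relation is \eqref{normal}, the second follows from the two differential equations,
and the third from $w_+w_-(y_--y_+)=2i$.

\subsection{The norm on the rotated axis}
Fix $R>x_*$ and take for $\gamma$ the segment $[0,\omega R]$. For $x\ge0$ let
\[
u(x)=\psi(\omega x),\qquad s(x)=\omega P(\omega x)^{1/2}.
\]
Then $h^2u''=-s^2u$, $\varphi'=\Im s$ and $s^2=e^{2i\alpha}-e^{i\theta}x^{2k}$, so that
\begin{equation}\label{ims}
2\,\Re s\;\varphi'=\Im s^2=(x_*^{2k}-x^{2k})\sin\theta .
\end{equation}
Thus $s^2$ is real only at $x_*$, where it equals $\sin(\theta-2\alpha)/\sin\theta=s_*^2>0$.
Hence $\Re s$ never vanishes, and $\Re s>0$ because $s(0)=\omega$. By \eqref{ims}, $\varphi$
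increases strictly up to $x_*$ and decreases strictly afterwards, with
\begin{equation}\label{phi}
\varphi(x_*)>\varphi(0)=0,\qquad \varphi''(x_*)=-k\,x_*^{2k-1}\sin\theta/s_*<0 .
\end{equation}
By \eqref{defw},
\begin{equation}\label{amp}
|w_+(\omega x)|^2=b(x,h)\,e^{2\varphi(x)/h},\qquad b(x,0)=1/|s(x)|,
\end{equation}
with $b$ smooth on $[0,R]\times[0,h_*]$ for some $h_*>0$. We write $M=e^{2\varphi(x_*)/h}$.

The comparison of $\psi$ with $w_+$ rests on the following exact inequality.

\begin{lemma}\label{flux}
The flux $J=\Im(u'\bar u)$ is negative on $]0,+\infty[$. In particular $u$ has no zero there.
\end{lemma}

\begin{proof}
By \eqref{ims}, $h^2J'=(x^{2k}-x_*^{2k})\sin\theta\,|u|^2$. So $J$ decreases strictly on $[0,x_*]$
and increases strictly on $[x_*,+\infty[$. It vanishes at $0$ by \eqref{quot}, and at $+\infty$
by (b).
\end{proof}

\begin{lemma}\label{numer}
Under \eqref{normal},
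\[
\int_\R|\psi(\omega x)|^2dx=\frac12\int_0^Rb(x,h)\,e^{2\varphi(x)/h}dx+\CO(h^{2N+1}M).
\]
\end{lemma}

\begin{proof}
On $\gamma\setminus\{0\}$ put $m=h\psi'/\psi-y_-$, so that $W_-=m\psi w_-$.
Since $\omega y_-=is+\CO(h)$ at $z=\omega x$, Lemma \ref{flux} gives a constant $\delta>0$ with
\begin{equation}\label{key}
\Im(\omega m)=hJ/|u|^2-\Re s+\CO(h)\le-\delta .
\end{equation}
So $|m|\ge\delta$, and \eqref{W} yields
\begin{equation}\label{const}
\frac{W_-'}{W_-}=-\frac{r}{hm}=\CO(h^{2N+1}),\qquad\text{hence}\qquad |W_-|=1+\CO(h^{2N+1}).
\end{equation}
Now $\psi=W_-/(mw_-)$, $h\psi'=W_-/w_-+y_-\psi$ and $1/w_-=pw_+$. Therefore
\begin{equation}\label{upper}
|\psi|+h|\psi'|\le C|w_+|\quad\text{on }\gamma .
\end{equation}
Inserting this in \eqref{W} gives $|W_+|\le1+Ch^{2N+1}M=\CO(h^{2N+1}M)$, because $M$ is
exponentially large. The last relation in \eqref{W} then shows that
\[
\bigl|\,4|\psi|^2-|W_-w_+|^2\bigr|\le|W_+w_-|\,\bigl(2|\psi|+|W_-w_+|\bigr)\le C|W_+| .
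\]
With \eqref{const} and \eqref{amp}, we obtain $4|\psi|^2=|w_+|^2+\CO(h^{2N+1}M)$ uniformly
on $\gamma$.

Beyond $R$, the formula for $J'$ and \eqref{upper} give
\[
(R^{2k}-x_*^{2k})\sin\theta\int_R^{+\infty}|u|^2\le-h^2J(R)\le Ce^{2\varphi(R)/h}=\CO(h^{2N+1}M).
\]
As $|u|$ is even, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{quot} and Lemmas \ref{denom} and \ref{numer},
\[
\kappa_n=\int_0^R\frac{b(x,h)}{2\ell_h}\,e^{2\varphi(x)/h}dx+\CO(h^{2N+1}M).
\]
The amplitude is real and smooth up to $h=0$, and it depends on $n$ only through $h$. The phase
has a single maximum, which is interior and non-degenerate. The Laplace method \cite{Olv} gives
\[
\kappa_n=h^{1/2}e^{2\varphi(x_*)/h}\Bigl(\sum_{j<2N}d_jh^j+\CO(h^{2N})\Bigr),\qquad
d_0=\frac{1}{2\ell_0s_*}\sqrt{\frac{\pi}{|\varphi''(x_*)|}}>0,
\]
with real $d_j$. Here $N$ is arbitrary, and the $d_j$ do not depend on it, by uniqueness of
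asymptotic expansions along the sequence $h_n\to0$.

It remains to substitute the Bohr--Sommerfeld expansion for the selfadjoint oscillator
(\cite{HelRob}, or Section \ref{sEig} below): there are real numbers $t_j$ such that
\begin{equation}\label{BS}
\frac1{h_n}\sim\sigma_k\,n\Bigl(1+\frac1{2n}+\sum_{j\ge2}t_jn^{-j}\Bigr).
\end{equation}
We obtain \eqref{expansion} with $c_k(\theta)=2\sigma_k\varphi(x_*)$ and
$K(2k,\theta)=d_0\,\sigma_k^{-1/2}e^{c_k(\theta)/2}$. By \eqref{phi}, $c_k(\theta)$ is positive and
$K$ has the value stated in Remark \ref{remK}.\hfill$\square$

\section{Asymptotics of the eigenvalues}\label{sEig}
So far we have used the modulus of $W_-$. Its argument gives \eqref{BS}.

\subsection{Return to the real axis}
Fix any $\theta\in\,]0,\pi[$ and take $R>x_*$ with $R^{2k}\cos(\theta/2)>1$. Let $\gamma$ now be the
segment $[0,\omega R]$ followed by the arc $\{Re^{i\beta}:\alpha\ge\beta\ge0\}$. Since $R>1$,
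Subsection \ref{pW} applies to this path.

For $0\le\beta\le\alpha$ and $\rho\ge R$, put $v(x)=\psi(e^{i\beta}x)$ and integrate $(v'\bar v)'$:
\begin{multline*}
-h^2\Re\bigl(e^{-i(k+1)\beta}v'(\rho)\bar v(\rho)\bigr)\\
=\int_\rho^{+\infty}\Bigl[\cos((k+1)\beta)\bigl(h^2|v'|^2+x^{2k}|v|^2\bigr)
-\cos((k-1)\beta)\,|v|^2\Bigr]dx>0 .
\end{multline*}
Hence $\psi(z)\ne0$ and $\Re(z^{-k}\psi'/\psi)<0$ at $z=\rho e^{i\beta}$. On the arc,
$y_-=z^k(1-z^{-2k})^{1/2}+\CO(h)$ with the principal root. So $m=h\psi'/\psi-y_-$ satisfies
\begin{equation}\label{key2}
\Re(z^{-k}m)\le-\delta'\quad\text{on the arc,}
\end{equation}
for a constant $\delta'>0$. It follows that \eqref{const} holds along the whole of $\gamma$.
Write $\Delta F$ for the increment of $\arg F$ along $\gamma\setminus\{0\}$. Since
$W_-=m\psi w_-$,
\begin{equation}\label{sum}
\Delta\psi+\Delta m+\Delta w_-=\CO(h^{2N+1}).
\end{equation}

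\subsection{Proof of the expansion \eqref{BS}}
Let $n=2\nu+\epsilon$ with $\epsilon\in\{0,1\}$. We compute the three terms of \eqref{sum}.

\emph{The term $\Delta\psi$.} The function $\psi$ does not depend on $\theta$, so Lemma \ref{flux}
applies on every ray $0<\arg z\le\alpha$. By symmetry, $\psi$ has only real zeros in
$|\arg z|\le\alpha$, and we have just seen that none lies in $[R,+\infty[$. By (a),
$z^{-\epsilon}\psi$ has exactly $\nu$ zeros in the sector $|\arg z|\le\alpha$, $|z|\le R$, and none
on its boundary. This function is real on $\R$, and $\gamma$ is the upper half of the boundary,
run clockwise. The argument principle gives $\Delta(z^{-\epsilon}\psi)=-\pi\nu$, that is,
\[
\Delta\psi=-\pi\nu-\epsilon\alpha .
\]

\emph{The term $\Delta m$.} On the segment, \eqref{key} lets us take
$\arg m\in\,]-\pi-\alpha,-\alpha[$. If $n$ is even, $m(0)=-ip_0$ and $\arg m$ starts at $-\pi/2$.
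If $n$ is odd, $zm(z)\to h$ as $z\to0$ and $\arg m$ starts at $-\alpha$. At the corner $\omega R$,
$\arg m-k\arg z$ lies in $]-\pi-\theta/2,-\theta/2[$. By \eqref{key2} it then lies in
$]-3\pi/2,-\pi/2[$, and it stays there along the arc.

At the endpoint, $m$ is almost real. Indeed, expand $y_-=\sum_j\eta_j(z)h^j$. The relation
$hy_-'+y_-^2+P=\CO(h^{2N+2})$ gives
\[
\eta_0^2=z^{2k}-1,\qquad 2\eta_0\eta_j=-\eta_{j-1}'-\sum_{0<l<j}\eta_l\eta_{j-l}
\quad(1\le j\le2N+1),
\]
so these $\eta_j$ are real for real $z$ near $R$. Thus $\Im m(R)=\CO(h^{2N+2})$, and
$\arg m(R)=-\pi+\CO(h^{2N+2})$ by \eqref{key2}. Consequently
\[
\Delta m=-\frac\pi2-\epsilon\Bigl(\frac\pi2-\alpha\Bigr)+\CO(h^{2N+2}).
\]

\emph{The term $\Delta w_-$.} We have $\Delta w_-=A(h)/h$, where $A(h)=\Im\int_\gamma y_-\,dz$ is
real-analytic near $h=0$. Moreover $y_-=iP^{1/2}-hP'/(4P)+\CO(h^2)$ and $\Delta P=-\pi$.
Pushing $\gamma$ down onto $[0,R]$ gives
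$\Re\int_\gamma P^{1/2}=\int_0^1P^{1/2}=\pi/(2\sigma_k)$. Hence
\[
\Phi(h):=\frac{2A(h)}{\pi h}=\frac1{\sigma_kh}+\frac12+\CO(h).
\]

The first two terms add up to $-\pi(n+1)/2+\CO(h^{2N+2})$, so \eqref{sum} reads
\[
\Phi(h_n)=n+1+\CO(h_n^{2N+1}).
\]
The function $1/\Phi$ is analytic with a simple zero at $0$. By the inverse function theorem,
for small $h$ the relation $\Phi(h)=\tau$ expresses $1/h$ as a convergent real Laurent series
$\sigma_k(\tau-\frac12)+\CO(1/\tau)$. Taking $\tau=n+1+\CO(n^{-2N-1})$, with $N$ arbitrary,
proves \eqref{BS}.\hfill$\square$

\end{document}
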